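\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\n}{\mathbf{N}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
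\makeatother

\title{\bf A counterexample to Stallings' decomposition theorem\\ for profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\blfootnote{\emph{Mathematics Subject Classification:} 20E18, 20E06, 20J06.\\
\emph{Key words and phrases:} free profinite products, virtually free groups, projective groups, Stallings' theorem.}

\begin{abstract}
In this paper, we construct torsion-free profinite groups that contain a non-abelian free profinite group of finite rank as an open subgroup and yet admit no decomposition as a free profinite product. This gives a negative answer to a question of Ribes and Zalesskii. More generally, we show that the torsion-free form of Stallings' decomposition theorem holds for pro-$\C$ groups, where $\C$ is a full class of finite groups, only when $\C$ is the class of $p$-groups for a single prime $p$.
\end{abstract}

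\tableofcontents

\section{Introduction}

In \cite{Ser65}, Serre proved that a torsion-free pro-$p$ group with an open free subgroup is itself free, and asked whether the same is true of abstract groups. The positive answer, due to Stallings \cite{Sta68} and Swan \cite{Swa69}, rests on Stallings' decomposition theorem. In its torsion-free form, this says that a finitely generated torsion-free group is a non-trivial free product as soon as one of its subgroups of finite index is. Ribes and Zalesskii asked whether this remains true for profinite groups and for pro-$p$ groups \cite[Section 9.5]{RZ}: if a finitely generated group of finite cohomological dimension has an open subgroup that is a non-trivial free product, must it be a non-trivial free product? The pro-$p$ case was settled affirmatively by Weigel and Zalesskii \cite[Corollary B]{WZ17}, building on the structure theorem for virtually free pro-$p$ groups of \cite{HZ13}.

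For profinite groups, it has long been known that Serre's theorem does not carry over. Write $\wh{F}_n$ for the free profinite group of rank $n$. Jarden conjectured that a torsion-free profinite group containing $\wh{F}_n$ as an open subgroup is free whenever $n\geq 2$, and proved this for $n=2$ \cite{Jar82}. Haran then disproved the conjecture for every $n\geq 3$ \cite{Har85}. Failing to be free is, however, much weaker than failing to split. For instance, if $K$ is a non-abelian torsion-free group containing $\wh{\ZZ}$ with index $2$, then $K\amalg\wh{\ZZ}$ is not free and contains $\wh{F}_3$ with index $2$, but it is a free product by construction. To our knowledge, the profinite case of the question of Ribes and Zalesskii has remained open. We answer it in the negative.

\begin{theoA}
\label{thm:A}
Let $n\geq 3$ and let $\ell$ be a prime divisor of $n-1$. There exist $2^{\aleph_0}$ pairwise non-isomorphic finitely generated profinite groups $G$ such that:
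\begin{enumerate}
\item $G$ is torsion-free of cohomological dimension $1$;
\item $G$ has an open normal subgroup of index $\ell$ isomorphic to $\wh{F}_n$;
\item $G$ is not a free profinite product of two non-trivial groups; and
\item $G$ does not map onto $\wh{F}_2$, and cannot be generated by fewer than $n$ elements.
\end{enumerate}
\end{theoA}

The bound $n\geq 3$ is best possible by Jarden's theorem. The groups in Theorem \ref{thm:A} have no non-trivial finite subgroups, and so they do not split over a finite subgroup either. Our construction applies to any full class $\C$ of finite groups, that is, any class containing a non-trivial group and closed under subgroups, quotients and extensions. It shows that the theorem of Weigel and Zalesskii cannot be extended at all in this direction. In particular, it fails for prosoluble groups.

\begin{theoA}
\label{thm:B}
The following conditions on a full class $\C$ of finite groups are equivalent.
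\begin{enumerate}
\item Every finitely generated pro-$\C$ group of finite cohomological dimension having an open subgroup that is a non-trivial free pro-$\C$ product is itself a non-trivial free pro-$\C$ product.
\item There is a prime $p$ such that $\C$ is the class of all finite $p$-groups.
\end{enumerate}
\end{theoA}

Both results come from a procedure that starts with a finite group $E$ and a normal subgroup $X$ of prime index, and enlarges $E$ one layer at a time until the preimage of $X$ becomes free. Its simplest outcome is the following realisation theorem.

\begin{theoA}
\label{thm:C}
Let $\C$ be a full class, $E\in\C$, and $X$ a normal subgroup of $E$ of prime index $\ell$. Let $m\geq 2$ and set $n=1+\ell(m-1)$. Suppose that $X$ can be generated by $n$ elements and that, for each prime $p$ dividing $|E|$, the augmentation ideal of $\FF_pE$ can be generated by $m$ elements as a left ideal. Then there is an epimorphism from a torsion-free pro-$\C$ group onto $E$ under which the preimage of $X$ is free pro-$\C$ of rank $n$.
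\end{theoA}

The point of Theorem \ref{thm:C} is that $E$ itself need not be generated by $m$ elements. The gap between generating a finite group and generating its augmentation ideal is the presentation rank of Gruenberg and Roggenkamp (see \cite{Gru76}). It vanishes for soluble groups, while it is arbitrarily large for direct powers of non-abelian simple groups \cite{CGK74}. We use both phenomena. The second provides room for groups that are far from free. The first, combined with the solubility of the outer automorphism groups of simple groups, lets us compare certain sections of $E$ with quotients of free groups. This comparison removes the only obstruction to adding a non-abelian layer, namely a congruence modulo $\ell$ on numbers of orbits. The abelian layers are handled by the classical methods of Gasch\"utz and Gruenberg, and the reduction of the congruence to Sylow subgroups is in the spirit of Dress's work on the Burnside ring \cite{Dre69}. The classification of finite simple groups enters only through Theorem \ref{thm:CFSG}.

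We mention that free decompositions of profinite \emph{completions} can in many cases be traced back to the underlying abstract group (see \cite{GJ23} and \cite{JSZ26}). The groups constructed here are instead obtained directly as inverse limits. All of them are projective, and we do not consider examples of higher cohomological dimension.

Section \ref{sec:Setting} fixes the notation and introduces the finite approximations, called stages, on which the induction runs. Abelian layers are added in Section \ref{sec:Abelian} and non-abelian ones in Section \ref{sec:Simple}. In Section \ref{sec:Construction} we pass to the limit and prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\section{The setting}
\label{sec:Setting}

In this section we collect some facts on derivations and formulate the condition that is carried through the induction.

\subsection{Notation}

Homomorphisms of profinite groups are continuous and subgroups are closed. We fix a full class $\C$ and denote by $\pi$ the set of primes $p$ such that the cyclic group $C_p$ belongs to $\C$. We write $F_r$ for the free pro-$\C$ group of rank $r$ and $\amalg$ for the free pro-$\C$ product.

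We use the following standard facts from \cite[Chapters 3 and 7]{RZ}. An open subgroup of index $i$ in $F_r$ is free pro-$\C$ of rank $1+i(r-1)$. A profinite group is projective if and only if its cohomological dimension is at most $1$. The groups $F_r$ are projective, and groups of finite cohomological dimension are torsion-free. Finally, a torsion-free profinite group has the same cohomological dimension as each of its open subgroups \cite{Ser65}.

\begin{lem}[Gasch\"utz]
\label{lem:Gaschutz}
Let $V$ and $V'$ be free pro-$\C$ groups of the same finite rank, and let $\alpha:V\to B$ and $\alpha':V'\to B$ be epimorphisms onto a finite group. Then there is an isomorphism $\theta:V\to V'$ with $\alpha'\theta=\alpha$.
\end{lem}

\begin{proof}
By Gasch\"utz's lemma \cite{Gas55} (see also \cite[Section 2.5]{RZ}), the image under $\alpha$ of a basis of $V$ lifts to a generating tuple of $V'$. The resulting epimorphism $V\to V'$ is injective because finitely generated profinite groups are Hopfian.
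\end{proof}

We need two consequences of the classification. The first is Schreier's conjecture (see \cite[Theorem 7.1.1]{GLS3}) and the second is due to Guralnick and Kantor \cite{GK00}.

\begin{theo}
\label{thm:CFSG}
Let $S$ be a non-abelian finite simple group. Then $\Out(S)$ is soluble, and every non-trivial element of $S$ belongs to a generating pair.
\end{theo}

\subsection{Derivations}

By a \emph{module} for a finitely generated pro-$\C$ group $G$ we always mean a finite continuous $\FF_pG$-module with $p\in\pi$. For such a module $M$, let $z(G,M)$ be the dimension of the space $Z^1(G,M)$ of continuous derivations, so that
\begin{equation}
\label{eq:z}
z(G,M)=\dim M+\dim H^1(G,M)-\dim H^0(G,M).
\end{equation}
Since $Z^1(G,-)$ is left exact, $z(G,M)$ is at most the sum of the values of $z(G,-)$ on the composition factors of $M$. Derivations correspond to sections of the pro-$\C$ group $M\rtimes G$ over $G$, and hence
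\begin{equation}
\label{eq:free}
z(F_r,M)=r\dim M\qquad\text{and}\qquad z(A\amalg B,M)=z(A,M)+z(B,M).
\end{equation}
If $T$ has index $i$ in a finite group $E$, then \eqref{eq:z} and Shapiro's lemma give
\begin{equation}
\label{eq:Shapiro}
z(T,M)-\dim M=z\left(E,\Ind_T^EM\right)-i\dim M.
\end{equation}

The next lemma is a form of Gasch\"utz's description of the number of generators of a soluble group \cite{Gas59}. We include the short proof.

\begin{lem}
\label{lem:Soluble}
Let $B\in\C$ be soluble and $r\geq 1$. If $z(B,M)\leq r\dim M$ for every module $M$, then $B$ can be generated by $r$ elements.
\end{lem}

\begin{proof}
Let $M$ be a minimal normal subgroup of $B$. The assumption passes to $B/M$, so by induction there are $b_1,\dots,b_r$ generating $B$ modulo $M$. Each of the $|M|^r$ tuples $(u_1b_1,\dots,u_rb_r)$ with $u_i\in M$ generates either $B$ or a complement to $M$, and each complement contains exactly one of these tuples. We may thus assume that a complement $C$ exists, in which case there are $|Z^1(B/M,M)|$ complements. The map $uc\mapsto u$, for $u\in M$ and $c\in C$, is a derivation of $B$ that does not vanish on $M$. Therefore $z(B/M,M)<z(B,M)\leq r\dim M$, and some tuple generates $B$.
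\end{proof}

\begin{lem}
\label{lem:Kernel}
Let $E\in\C$, let $M$ be a simple $E$-module of characteristic $p$, and let $K\unlhd E$ be either a $p'$-group or a direct product of non-abelian simple groups. If $K$ acts trivially on $M$, then $z(E,M)=z(E/K,M)$. Otherwise $z(E,M)\leq 2\dim M$.
\end{lem}

\begin{proof}
If $K$ acts trivially, then every derivation of $E$ restricts to a homomorphism $K\to M$, which must be zero. Otherwise $M^K=0$ and $H^1(E,M)$ embeds in $H^1(K,M)$. By \eqref{eq:z}, it suffices to prove that $\dim H^1(K,M)\leq\dim M$. This is clear if $K$ is a $p'$-group.

In the remaining case, $M$ is a direct sum of non-trivial simple $K$-modules by Clifford's theorem. Let $W$ be one of them, and choose a simple direct factor $S$ of $K$ acting non-trivially on $W$. Then $W^S=0$, so that $H^1(K,W)$ embeds in $H^1(S,W)$. As $S$ is $2$-generated, we get $\dim H^1(S,W)=z(S,W)-\dim W\leq\dim W$.
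\end{proof}

\subsection{Stages}

We work in one of two situations. The twisted one is only needed for the soluble case of Theorem \ref{thm:B}, and can be ignored by a reader interested in Theorems \ref{thm:A} and \ref{thm:C}.

\begin{hyp}
\label{hyp:Main}
Let $\ell\in\pi$ and $m\geq 2$, and set $n:=1+\ell(m-1)$ and $F:=F_n$. Given a pro-$\C$ group $E$ with a distinguished open normal subgroup $X$ of index $\ell$, we define a function $\zeta$ on $E$-modules in one of the following ways.
\begin{enumerate}
\item[(U)] \emph{Untwisted case.} We set $\zeta(M):=m\dim M$ for every $M$.
\item[(T)] \emph{Twisted case.} Here $\C$ consists of soluble groups and a prime $t\in\pi\setminus\{\ell\}$ is fixed. We set $\zeta(M):=m\dim M+\delta(M)$, where $\delta$ is additive on composition factors and is given on simple modules by
\[
\delta(M):=\begin{cases}
\ell-1 & \text{if $M$ is the trivial module $\FF_t$},\\
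-\dim M & \text{if $M$ is a non-trivial $\FF_t[E/X]$-module},\\
0 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{hyp}

Hypothesis \ref{hyp:Main} is in force from now on. In both cases $\zeta$ is additive and $\zeta(M)\geq\dim M$. Moreover,
\begin{equation}
\label{eq:Induced}
\zeta\left(\Ind_X^EW\right)=m\ell\dim W
\end{equation}
for every simple $X$-module $W$. In case (T) this holds because $\delta(\FF_t[E/X])=0$, while $X$ acts non-trivially on all composition factors of $\Ind_X^EW$ when $W$ is non-trivial.

\begin{defin}
A \emph{stage} consists of a group $E\in\C$, a normal subgroup $X$ of index $\ell$, and an epimorphism $F\to X$, such that
\begin{equation}
\label{eq:Stage}
z(E,M)\leq\zeta(M)\quad\text{for every $E$-module $M$}.
\end{equation}
We denote the stage by $(E,N)$, where $N$ is the kernel of $F\to X$, and identify $X$ with $F/N$. A \emph{refinement} of $(E,N)$ is a stage $(E',N')$ with $N'\leq N$, together with an epimorphism $E'\to E$ extending the natural map $F/N'\to F/N$.
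\end{defin}

It is enough to check \eqref{eq:Stage} on simple modules. Notice that $(C_\ell,F)$, with $X=1$, is a stage, because $z(C_\ell,M)\leq\dim M$.

\begin{lem}
\label{lem:Inherit}
Let $(E,N)$ be a stage and let $E'\to E$ be an epimorphism with $E'\in\C$, whose kernel $K$ is a $p'$-group or a direct product of non-abelian simple groups. Take the preimage of $X$ as the distinguished subgroup of $E'$. Then $z(E',M)\leq\zeta(M)$ for every $E'$-module $M$ of characteristic $p$.
\end{lem}

\begin{proof}
We may assume that $M$ is simple. If $K$ acts trivially, then Lemma \ref{lem:Kernel} reduces the claim to \eqref{eq:Stage}. Otherwise the same lemma gives $z(E',M)\leq 2\dim M\leq m\dim M=\zeta(M)$.
\end{proof}

\section{Extensions by elementary abelian groups}
\label{sec:Abelian}

In this section we show that every stage can be refined by a full elementary abelian layer of $F$. The main result reads as follows.

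\begin{theo}
\label{thm:Abelian}
Let $(E,N)$ be a stage and $p\in\pi$. There is a refinement $(E',N')$ with $N'=N^p[N,N]$ such that $z(E',M)=\zeta(M)$ for every $E$-module $M$ of characteristic $p$. If $p=\ell$, then every element of order $\ell$ in $E'$ lies in $F/N'$.
\end{theo}

\subsection{Group extensions and module extensions}

We recall a classical dictionary (see \cite{Gru76}). For a finite group $H$, let $I_H$ be the augmentation ideal of $\FF_pH$, so that $\Hom_H(I_H,M)\simeq Z^1(H,M)$. An epimorphism of finite $\FF_pH$-modules $\partial:P\to I_H$ determines the group
\[
H(P):=\left\{(v,h)\in P\rtimes H \;\middle|\; \partial v=h-1\right\},
\]
which is an extension of $H$ by $\ker\partial$.

Conversely, let $\Gamma$ be an extension of $H$ by a finite elementary abelian $p$-group $R$, and set $\mathcal{D}(\Gamma):=\FF_pH\otimes_{\FF_p\Gamma}I_\Gamma$. Then
\begin{equation}
\label{eq:Represent}
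\Hom_H(\mathcal{D}(\Gamma),M)\simeq Z^1(\Gamma,M)
\end{equation}
naturally in the $\FF_pH$-module $M$. Tensoring $0\to I_\Gamma\to\FF_p\Gamma\to\FF_p\to 0$ with $\FF_pH$ yields an exact sequence $0\to R\to\mathcal{D}(\Gamma)\to I_H\to 0$, in which $r\in R$ is sent to $1\otimes(r-1)$. It follows that $\gamma\mapsto(1\otimes(\gamma-1),\gamma R)$ is an isomorphism $\Gamma\simeq H(\mathcal{D}(\Gamma))$ over $H$. If $\Gamma=H(P)$, then the derivation $(v,h)\mapsto v$ induces a map $\mathcal{D}(\Gamma)\to P$ that is the identity on $\ker\partial$ and on $I_H$. Hence $\mathcal{D}(H(P))\simeq P$.

\subsection{Proof of Theorem \ref{thm:Abelian}}

For every simple $\FF_pE$-module $M$, the integer $\zeta(M)$ is a positive multiple of $\dim\End_E(M)$. There is therefore a projective $\FF_pE$-module $P$ with $\dim\Hom_E(P,M)=\zeta(M)$ for all simple $M$, and hence for all $M$. By \eqref{eq:Induced} and Frobenius reciprocity, $\dim\Hom_X(P,W)=m\ell\dim W$ for every simple $\FF_pX$-module $W$. Thus $P$ is free of rank $m\ell$ over $\FF_pX$.

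By \eqref{eq:Stage}, the head of $I_E$ is a quotient of the head of $P$, and so there is an epimorphism $\partial:P\to I_E$. Define $E':=E(P)\in\C$. By \eqref{eq:Represent} we have $z(E',M)=\zeta(M)$ for every $\FF_pE$-module $M$. This covers all simple $E'$-modules of characteristic $p$, since the normal $p$-subgroup $\ker\partial$ acts trivially on them. In the other characteristics, $E'$ satisfies \eqref{eq:Stage} by Lemma \ref{lem:Inherit}.

Next, we identify the preimage $X'$ of $X$ in $E'$. We have $X'=X(P_0)$ with $P_0:=\partial^{-1}(I_X)$. If $g\in E\setminus X$, then the elements $g^i-1$, for $1\leq i<\ell$, give an $\FF_pX$-basis of $I_E/I_X\simeq P/P_0$. By the Krull--Schmidt theorem, $P_0$ is free over $\FF_pX$ of rank $m\ell-(\ell-1)=n$.

On the other hand, set $\Gamma:=F/N^p[N,N]$. Every derivation from $F$ to an $\FF_pX$-module $M$ factors through $\Gamma$, so that $Z^1(\Gamma,M)\simeq M^n$ naturally in $M$. By \eqref{eq:Represent}, the module $\mathcal{D}(\Gamma)$ is also free of rank $n$. Any epimorphism from a projective module onto $I_X$ is the direct sum of a projective cover and a zero map. Applying the Krull--Schmidt theorem again, we obtain an isomorphism $\mathcal{D}(\Gamma)\simeq P_0$ over $I_X$, and hence an isomorphism $\Gamma\simeq X'$ over $X$. This makes $(E',N^p[N,N])$ a refinement of $(E,N)$.

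Finally, let $p=\ell$ and suppose that $(v,e)\in E'\setminus X'$ has order $\ell$. Then $e$ has order $\ell$ and $\sigma v=0$, where $\sigma:=1+e+\dots+e^{\ell-1}$. As $P$ is free over $\FF_\ell\langle e\rangle$, we can write $v=(e-1)w$. Applying $\partial$ gives $(e-1)(1-\partial w)=0$, and therefore $1-\partial w\in\sigma\FF_\ell E\subseteq I_E$. This is impossible because $\partial w\in I_E$. \qed

\section{Extensions by non-abelian simple groups}
\label{sec:Simple}

We now turn to non-abelian layers. These occur only in case (U), which we assume throughout this section. We consider the following situation.

\begin{hyp}
\label{hyp:Simple}
Let $(E_0,N_0)$ be a stage with $X_0=F/N_0$, and let $S\in\C$ be a non-abelian simple group. Let $(E,N)$ be a refinement of $(E_0,N_0)$ such that every non-surjective homomorphism $N_0\to S$ is trivial on $N$.
\end{hyp}

\begin{theo}
\label{thm:Simple}
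Assume Hypothesis \ref{hyp:Simple}. Then $(E,N)$ has a refinement $(E',N')$ such that every homomorphism $N_0\to S$ is trivial on $N'$.
\end{theo}

We identify $S$ with its group of inner automorphisms and set
\[
O:=\Out(S),\qquad D:=E_0\times O,\qquad D_0:=X_0\times O.
\]
Let $\Omega$ be the finite set of $S$-conjugacy classes of epimorphisms $\varphi:N_0\to S$ that are non-trivial on $N$. The group $F\times\Aut(S)$ acts on these epimorphisms by
\begin{equation}
\label{eq:Action}
\big((f,a)\cdot\varphi\big)(x):=a\,\varphi(f^{-1}xf)\,a^{-1}.
\end{equation}
Since $N_0\times S$ preserves each class, this induces an action of $D_0$ on $\Omega$, in which $O$ acts freely. The main task is to extend this action to $D$.

\subsection{Extending actions from a subgroup of prime index}

The following criterion applies to any finite group $D$ with a normal subgroup $D_0$ of prime index $\ell$. For $T\leq D$ we write $T_0:=T\cap D_0$.

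\begin{lem}
\label{lem:Criterion}
Let $\Omega$ be a finite $D_0$-set. Suppose that the following hold for every $Y\leq D_0$.
\begin{enumerate}
\item We have $|\Omega^Y|=|\Omega^{dYd^{-1}}|$ for all $d\in D$.
\item If $T/Y$ is a Sylow $\ell$-subgroup of $\n_D(Y)/Y$ and $T\nleq D_0$, then there are finite $T/Y$-sets $L$ and $L'$ such that $\Omega^Y\sqcup L'\simeq L$ as $T_0/Y$-sets.
\end{enumerate}
Then the action of $D_0$ on $\Omega$ extends to an action of $D$.
\end{lem}

\begin{proof}
We argue by induction on $|\Omega|$ and assume that $\Omega$ is non-empty. It is enough to find a non-empty $D$-set $\Delta$ that embeds in $\Omega$ as a $D_0$-set. Indeed, $\Omega\setminus\Delta$ then satisfies (i), and it satisfies (ii) with $L'\sqcup\Delta^Y$ in place of $L'$.

Let $Y$ be a point stabiliser of maximal order, and set $W:=\n_D(Y)/Y$ and $W_0:=\n_{D_0}(Y)/Y$. Then $W_0$ acts freely on $\Omega^Y$, and $\Omega$ has exactly $\mu:=|\Omega^Y|/|W_0|$ orbits isomorphic to $D_0/Y$. We distinguish three cases.

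Suppose first that $W=W_0$. As a $D_0$-set, $D/Y$ is the union of $\ell$ pairwise non-isomorphic orbits of the form $D_0/dYd^{-1}$. By (i) and the maximality of $|Y|$, each of them occurs in $\Omega$. We take $\Delta:=D/Y$.

Suppose next that $W\setminus W_0$ contains an element of order $\ell$, generating a subgroup $Y_1/Y$. Then $Y_1\cap D_0=Y$ and $D=D_0Y_1$, so that $\Delta:=D/Y_1$ is isomorphic to $D_0/Y$ as a $D_0$-set.

In the remaining case $|W:W_0|=\ell$ and every element of order $\ell$ in $W$ lies in $W_0$. Let $T$, $L$ and $L'$ be as in (ii). In any $T/Y$-set, a point with trivial stabiliser in $T_0/Y$ has trivial stabiliser in $T/Y$. Hence the number of such points is divisible by $|T/Y|$. Applying this to $L$ and $L'$, and recalling that $T_0/Y$ acts freely on $\Omega^Y$, we see that $|T/Y|=\ell|W_0|_\ell$ divides $|\Omega^Y|$. Thus $\ell$ divides $\mu$. As a $D_0$-set, $\Delta:=D/Y$ is the union of $\ell$ copies of $D_0/Y$, and so it embeds in $\Omega$.
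\end{proof}

\subsection{Fixed points and comparison with free groups}

We return to Hypothesis \ref{hyp:Simple} and verify the conditions of Lemma \ref{lem:Criterion}. If $Y\leq D_0$ meets $O$ non-trivially, then neither $Y$ nor any of its $D$-conjugates fixes a point of $\Omega$, and both conditions are trivial. We may therefore assume that $Y\cap O=1$.

Let $Y_X$ be the projection of $Y$ to $X_0$ and let $V$ be its preimage in $F$. There is a homomorphism $\alpha:V\to O$, trivial on $N_0$, such that
\[
Y=\{(vN_0,\alpha(v))\mid v\in V\}.
\]
Let $L(Y)$ be the set of $S$-conjugacy classes of homomorphisms $\psi:V\to\Aut(S)$ lifting $\alpha$, and let $L'(Y)$ be the subset given by those $\psi$ that are trivial on $N$.

If the image of $(f,a)\in F\times\Aut(S)$ in $D_0$ normalises $Y$, then $(f,a)$ acts on the lifts of $\alpha$ by the formula \eqref{eq:Action}. If this image lies in $Y$, then $(f,a)\cdot\psi$ is the conjugate of $\psi$ by $a\psi(f)^{-1}\in S$. We thus obtain an action of $\n_{D_0}(Y)/Y$ on $L(Y)$ preserving $L'(Y)$.

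\begin{lem}
\label{lem:Fixed}
Restriction to $N_0$ induces an $\n_{D_0}(Y)/Y$-equivariant bijection
\[
L(Y)\setminus L'(Y)\to\Omega^Y.
\]
Moreover, the action of $\n_{D_0}(Y)/Y$ on $L'(Y)$ extends to $\n_D(Y)/Y$, and $|\Omega^Y|=|\Omega^{dYd^{-1}}|$ for every $d\in D$.
\end{lem}

\begin{proof}
Let $\psi$ be a lift of $\alpha$ that is non-trivial on $N$. Its restriction $\varphi$ to $N_0$ takes values in $S$, and is surjective by Hypothesis \ref{hyp:Simple}. As $\varphi$ is fixed by $(v,\psi(v))$ for all $v\in V$, its class lies in $\Omega^Y$. Conversely, suppose that the class of $\varphi$ lies in $\Omega^Y$. For each $v\in V$ there is an automorphism $\psi(v)$ in the coset $\alpha(v)$ such that
\[
\varphi(vxv^{-1})=\psi(v)\varphi(x)\psi(v)^{-1}\qquad\text{for all }x\in N_0.
\]
It is unique because $\varphi$ is surjective. Hence $\psi$ is a homomorphism, and it is the only lift of $\alpha$ extending $\varphi$. This gives the bijection, which is clearly equivariant.

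The elements of $L'(Y)$ are classes of homomorphisms defined on $V/N$, which is the preimage of $Y_X$ in $E$. We can therefore apply \eqref{eq:Action} to them with $(f,a)\in E\times\Aut(S)$. This yields the required action of $\n_D(Y)/Y$, as well as a bijection between $L'(Y)$ and $L'(dYd^{-1})$ for each $d\in D$.

It remains to compare $L(Y)$ and $L(dYd^{-1})$. Write $d=(e,o)$, and let $\alpha':V'\to O$ be the homomorphism attached to $dYd^{-1}$. The groups $V$ and $V'$ have the same index in $F$, hence the same rank, and $\alpha'(V')=o\,\alpha(V)\,o^{-1}$. By Lemma \ref{lem:Gaschutz}, there is an isomorphism $\theta:V\to V'$ with $\alpha'(\theta(v))=o\,\alpha(v)\,o^{-1}$ for all $v\in V$. It follows that $|L(Y)|=|L(dYd^{-1})|$.
\end{proof}

The next proposition is the heart of the argument. Although $E_0$ need not be a quotient of $F_m$, the section of $E_0$ that is relevant to $L(Y)$ is soluble, and is therefore a quotient of a free group of exactly the right rank.

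\begin{prop}
\label{prop:Model}
Let $T/Y$ be an $\ell$-subgroup of $\n_D(Y)/Y$ with $T\nleq D_0$. Then the action of $T_0/Y$ on $L(Y)$ extends to $T/Y$.
\end{prop}

\begin{proof}
Let $T_E$ be the projection of $T$ to $E_0$. Then $T_X:=T_E\cap X_0$ is the projection of $T_0$ and has index $\ell$ in $T_E$. Set $i:=|E_0:T_E|=|X_0:T_X|$ and $Z:=Y\cap X_0$. The group $Z$ is normal in $T$, hence in $T_E$, and we define
\[
B:=T_E/Z\qquad\text{and}\qquad B_0:=T_X/Z.
\]
The normal subgroup $Y_X/Z$ of $B$ is isomorphic to $\alpha(V)\leq O$, and the quotient $T_E/Y_X$ is an $\ell$-group. By Theorem \ref{thm:CFSG}, the group $B$ is soluble.

Set $r:=1+(m-1)i$. Since $(E_0,N_0)$ is a stage, \eqref{eq:Shapiro} shows that
\[
z(B,M)\leq z(T_E,M)\leq r\dim M
\]
for every $B$-module $M$. By Lemma \ref{lem:Soluble}, there is an epimorphism $\Phi\to B$ with $\Phi\simeq F_r$. The preimage $\Phi_0$ of $B_0$ in $\Phi$ is free of rank $1+\ell(m-1)i$. The preimage $U$ of $T_X$ in $F$ is free of rank $1+(n-1)i$, which is the same number. By Lemma \ref{lem:Gaschutz}, we can identify $U$ with $\Phi_0$ in a way compatible with the two maps onto $B_0$.

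Under this identification, $V$ is the preimage of $Y_X/Z$ in $\Phi$ and $\alpha$ factors through $Y_X/Z$. The subgroup $T/Z$ of $B\times O$ normalises $Y/Z$, which is the graph of the map $Y_X/Z\to O$. Consequently, the preimage of $T/Z$ in $\Phi\times\Aut(S)$ acts on the lifts of $\alpha$ by the formula \eqref{eq:Action}. As before, the preimage of $Y/Z$ preserves each $S$-conjugacy class of lifts. We obtain an action of $T/Y$ on $L(Y)$. Its restriction to $T_0/Y$ is given by pairs in $U\times\Aut(S)$, and so coincides with the original action.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Simple}}

We may assume that $\Omega$ is non-empty. By Lemma \ref{lem:Fixed} and Proposition \ref{prop:Model}, the conditions of Lemma \ref{lem:Criterion} hold with $L=L(Y)$ and $L'=L'(Y)$. Hence the action of $X_0$ on $\Omega$ extends to an action of $E_0$ commuting with that of $O$.

Let $N_1\unlhd F$ be the intersection of the kernels of the epimorphisms representing the elements of $\Omega$. Then $K:=N_0/N_1$ is isomorphic to $S^k$, where $k$ is the number of $O$-orbits on $\Omega$, and $\Omega$ is the set of $S$-conjugacy classes of all epimorphisms $K\to S$. Through its action on this set, $\Out(K)\simeq O\wr\operatorname{Sym}(k)$ is identified with the group of all permutations of $\Omega$ commuting with $O$. The action of $E_0$ thus defines a homomorphism $\rho:E\to E_0\to\Out(K)$, whose restriction to $X$ is induced by conjugation in $F$. Set
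\[
E':=\{(e,a)\in E\times\Aut(K)\mid \text{$a$ lies in the coset $\rho(e)$}\}.
\]
This is an extension of $E$ by $K$. In particular $E'\in\C$, and $E'$ satisfies \eqref{eq:Stage} by Lemma \ref{lem:Inherit}.

The map $F\to X$ and the conjugation action of $F$ on $K$ define a homomorphism $F\to E'$ with kernel $N':=N\cap N_1$. The image of $N$ in $K$ is a normal subgroup that projects non-trivially to each simple factor, and hence equals $K$. Therefore $F$ maps onto the preimage of $X$, and $(E',N')$ is a refinement of $(E,N)$. Finally, a homomorphism $N_0\to S$ is either trivial on $N$ or represents an element of $\Omega$. In both cases it is trivial on $N'$. \qed

\section{The construction}
\label{sec:Construction}

In this section we iterate Theorems \ref{thm:Abelian} and \ref{thm:Simple} to obtain a profinite group from any stage. We then choose the initial stage so as to rule out free decompositions.

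\subsection{Passing to the limit}

\begin{lem}
\label{lem:Recursion}
Let $(E,N)$ be a stage and $J\in\C$. There is a refinement $(E',N')$ such that every homomorphism $N\to J$ is trivial on $N'$.
\end{lem}

\begin{proof}
We use induction on $|J|$, for all stages at once, and assume that $J\neq 1$. If $J$ has prime order, then Theorem \ref{thm:Abelian} applies. If $J$ has a proper non-trivial normal subgroup $J_1$, we first apply induction to $J/J_1$. This gives a refinement $(E_1,N_1)$ such that every homomorphism $N\to J$ maps $N_1$ into $J_1$, and we conclude by applying induction to $(E_1,N_1)$ and $J_1$.

Finally, let $J$ be non-abelian simple, so that we are in case (U). Applying induction successively to the proper subgroups of $J$, we find a refinement $(E_1,N_1)$ such that every non-surjective homomorphism $N\to J$ is trivial on $N_1$. Now use Theorem \ref{thm:Simple}.
\end{proof}

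\begin{theo}
\label{thm:Limit}
Let $(E,N)$ be a stage. There is a finitely generated pro-$\C$ group $G$, containing $F$ as a normal subgroup of index $\ell$, such that:
\begin{enumerate}
\item the map $F\to X$ extends to an epimorphism $G\to E$;
\item $z(G,M)=\zeta(M)$ for every $G$-module $M$; and
\item $G$ is torsion-free of cohomological dimension $1$.
\end{enumerate}
\end{theo}

\begin{proof}
Choose a sequence $J_1,J_2,\dots$ in which every isomorphism type in $\C$ occurs infinitely often. Set $(E_1,N_1):=(E,N)$. Let $(E_{k+1},N_{k+1})$ be a refinement of $(E_k,N_k)$ given by Lemma \ref{lem:Recursion} for the group $J_k$, taken from Theorem \ref{thm:Abelian} whenever $J_k$ has prime order. Every homomorphism from $F$ to a group in $\C$ is trivial on some $N_k$, and so $\bigcap_kN_k=1$. Hence $G:=\varprojlim E_k$ contains $F=\varprojlim F/N_k$ as a normal subgroup of index $\ell$, and (i) holds.

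Let $M$ be a $G$-module. Then $Z^1(G,M)$ is the increasing union of the spaces $Z^1(E_k,M)$, for large $k$. Infinitely many of these have dimension $\zeta(M)$ by Theorem \ref{thm:Abelian}, which proves (ii).

As $F$ is torsion-free, a non-trivial element of finite order in $G$ would have order $\ell$ and lie outside $F$. This is excluded by the last assertion of Theorem \ref{thm:Abelian}, applied at any step with $J_k=C_\ell$. Thus $G$ is torsion-free and has the same cohomological dimension as $F$.
\end{proof}

\begin{rmk}
\label{rmk:Insert}
The proof is unaffected if an arbitrary further refinement is inserted before each step.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Work in case (U) and choose an epimorphism $F\to X$. Let $M$ be an $\FF_pE$-module. If $p$ divides $|E|$, then $z(E,M)=\dim\Hom_E(I_E,M)\leq m\dim M$. Otherwise $z(E,M)\leq\dim M$. We therefore have a stage, and Theorem \ref{thm:Limit} applies.
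\end{proof}

\subsection{Free factors and simple quotients}

\begin{lem}
\label{lem:Factors}
Let $G$ be as in Theorem \ref{thm:Limit} and suppose that $G=A\amalg B$ with $A\neq 1\neq B$. Let $p\in\pi$, with $p\neq t$ in case (T). Then both $A$ and $B$ map onto $\ZZ_p$. In case (U), it follows that $G$ maps onto $F_2$.
\end{lem}

\begin{proof}
Let $M$ be an $A$-module of characteristic $p$, regarded as a $G$-module on which $B$ acts trivially. By \eqref{eq:free} and Theorem \ref{thm:Limit} (ii),
\[
m\dim M=z(A,M)+z(B,\FF_p)\dim M.
\]
Comparing with the case $M=\FF_p$, we obtain $z(A,M)=z(A,\FF_p)\dim M$. The regular module of a non-trivial finite quotient of $A$ admits a non-zero inner derivation, and so $z(A,\FF_p)\neq 0$. Thus $A$ maps onto $C_p$. Being a retract of $G$, the group $A$ is projective, and this map lifts to an epimorphism $A\to\ZZ_p$. The same argument applies to $B$.

In case (U), both factors map onto $\prod_{p\in\pi}\ZZ_p=F_1$, and hence $G$ maps onto $F_1\amalg F_1=F_2$.
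\end{proof}

For a profinite group $H$ and a non-abelian finite simple group $S$, we denote by $\nu(H,S)$ the number of open normal subgroups of $H$ with quotient $S$. Two generating pairs of $S$ define the same normal subgroup of $F_2$ only if they are conjugate under $\Aut(S)$. By Theorem \ref{thm:CFSG}, for $S\in\C$ we get
\begin{equation}
\label{eq:Orders}
\nu(F_2,S)\geq\text{the number of distinct orders of non-trivial elements of $S$}.
\end{equation}
In contrast, we can prescribe the number of simple quotients of $G$ almost freely.

\begin{prop}
\label{prop:Prescribe}
In case (U), let $(E,N)$ be a stage and let $S\in\C$ be a non-abelian simple group that is not a composition factor of $E$. Set $k:=\nu(F,S)$, and let $0\leq j\leq k$ with $j\equiv k\pmod\ell$. Then $(E,N)$ has a refinement $(E',N')$ with the following property. If $F\unlhd G$ has index $\ell$ and $F\to F/N'$ extends to an epimorphism $G\to E'$, then $\nu(G,S)=j$.
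\end{prop}

\begin{proof}
Let $K_1,\dots,K_k$ be the open normal subgroups of $F$ with quotient $S$, and set $N':=N\cap\bigcap_iK_i$. Since $S$ is not a composition factor of $X$, we have $F/N'\simeq S^k\times X$. Choose a permutation $\sigma$ of $\{1,\dots,k\}$ with $\sigma^\ell=1$ and exactly $j$ fixed points. Let $E$ act on $S^k$ through $E/X$, with a generator permuting the coordinates according to $\sigma$, and set $E':=S^k\rtimes E$. By Lemma \ref{lem:Inherit}, $(E',N')$ is a refinement of $(E,N)$.

Let $G$ be as in the statement. The fixed points of $\sigma$ give $j$ epimorphisms $E'\to S$ with distinct kernels, and so $\nu(G,S)\geq j$. Conversely, let $H\unlhd G$ with $G/H\simeq S$. Then $G=HF$, so that $H\cap F=K_i$ for some $i$. As $K_i$ is normal in $G$, the index $i$ is fixed by $\sigma$. Moreover $H$ is determined by $i$, being the centraliser of $F/K_i$ in $G$. Hence $\nu(G,S)\leq j$.
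\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\C$ be the class of all finite groups, set $m:=1+(n-1)/\ell$, and work in case (U). By \eqref{eq:Orders}, every alternating group $S$ of sufficiently large degree satisfies
\[
\nu(F,S)\geq\nu(F_2,S)\geq\ell.
\]
Call such a group \emph{large}, and fix two non-isomorphic large groups $S_1$ and $S_2$. Starting from the stage $(C_\ell,F)$, apply Proposition \ref{prop:Prescribe} first to $S_1$ with $j<\ell$, and then to $S_2$ with $j=\nu(F,S_2)$. Let $G$ be obtained from the resulting stage by Theorem \ref{thm:Limit}. Then $G$ satisfies (i) and (ii).

Since $\nu(G,S_1)<\ell\leq\nu(F_2,S_1)$, the group $G$ does not map onto $F_2$. Hence (iii) holds by Lemma \ref{lem:Factors}. Furthermore,
\[
\nu(G,S_2)=\nu(F_n,S_2)\geq|S_2|\,\nu(F_{n-1},S_2)>\nu(F_{n-1},S_2),
\]
because a generating $(n-1)$-tuple of $S_2$ extends in $|S_2|$ ways to a generating $n$-tuple. Thus $G$ is not a quotient of $F_{n-1}$, and (iv) follows.

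To obtain continuum many groups, we use Remark \ref{rmk:Insert}. Before each step of the construction, choose a large group $S$ that is not a composition factor of the current stage, and apply Proposition \ref{prop:Prescribe} either with $j<\ell$ or with $j=\nu(F,S)$. Let all other choices depend only on the preceding steps. Each infinite sequence of these binary decisions produces a group satisfying (i)--(iv). Two distinct sequences give non-isomorphic groups, since $\nu(G,S)$ takes different values for the group $S$ used at the first step where they differ. \qed

\begin{rmk}
The smallest case is quite concrete. By Hall's formula \cite{Hal36} we have $\nu(\wh{F}_3,A_5)=1668$, which is even. We can thus take $\ell=m=2$ and start from $A_5^{1668}\rtimes C_2$, where $C_2$ permutes the factors freely. This yields a torsion-free group that contains $\wh{F}_3$ with index $2$, has no quotient isomorphic to $A_5$, and is not a free product.
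\end{rmk}

\subsection{Proof of Theorem \ref{thm:B}}

That (ii) implies (i) is the theorem of Weigel and Zalesskii \cite[Corollary B]{WZ17}: a finitely generated torsion-free pro-$p$ group with an open subgroup that is a non-trivial free pro-$p$ product is itself such a product.

Suppose that (ii) fails, so that $|\pi|\geq 2$. Since $F$ is a non-trivial free pro-$\C$ product, it suffices to find a group $G$ as in Theorem \ref{thm:Limit} that is not. We take $m=2$.

Assume first that $\C$ contains a non-abelian simple group $S$. Then $2\in\pi$ by the Feit--Thompson theorem, and we work in case (U) with $\ell=2$. By Proposition \ref{prop:Prescribe}, we can arrange that $\nu(G,S)\leq 1$. On the other hand $\nu(F_2,S)\geq 2$ by \eqref{eq:Orders}. Hence $G$ is not a free product by Lemma \ref{lem:Factors}.

Assume now that $\C$ consists of soluble groups. Choose distinct primes $\ell,t\in\pi$, work in case (T), and let $G$ be obtained from the stage $(C_\ell,F)$. Suppose that $G=A\amalg B$ with $A\neq 1\neq B$. By Lemma \ref{lem:Factors}, both $A$ and $B$ map onto $C_{\ell^2}$. Let $W$ be a faithful simple $\FF_tC_{\ell^2}$-module, of dimension $w$ say. Let $M_A$ and $M_B$ be the $G$-modules obtained from $W$ through $G\to A\to C_{\ell^2}$ and $G\to B\to C_{\ell^2}$ respectively.

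On each of $M_A$, $M_B$ and $M_A\otimes M_B$, some $g\in G$ acts with all its eigenvalues of order $\ell^2$. Then $g^\ell\in F$ has no eigenvalue equal to $1$. Thus $F$ acts non-trivially on every composition factor, and $\delta$ vanishes on all three modules. Set $a:=z(A,\FF_t)$ and $b:=z(B,\FF_t)$. By \eqref{eq:free} and Theorem \ref{thm:Limit} (ii), we obtain
\begin{align*}
mw&=z(A,M_A)+bw,\\
mw&=aw+z(B,M_B),\\
mw^2&=w\,z(A,M_A)+w\,z(B,M_B).
\end{align*}
These equations give $a+b=m$. However,
\[
a+b=z(G,\FF_t)=\zeta(\FF_t)=m+\ell-1,
\]
a contradiction. Hence $G$ is not a non-trivial free pro-$\C$ product. \qed

\end{document}
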